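\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\Ho}{{\rm Homeo}}
\newcommand{\id}{{\rm id}}
\newcommand{\Fr}{{\rm Fr}\,}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}
\title{Automatic continuity for the Hilbert cube\\ and the Menger compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every homomorphism from the homeomorphism group of the Hilbert cube into a separable group is continuous. The same holds for the Menger compacta, for compact manifolds modelled on any of these spaces, and for countable products of the homeomorphism groups of the model spaces. All these groups are Steinhaus, with exponents that do not depend on the dimension. It follows, for example, that the monoid of continuous self-maps of the Hilbert cube has automatic continuity.
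\end{abstract}

\section{Introduction}

By Pettis' theorem, a homomorphism from a Polish group into a separable group is continuous as soon as it is Baire measurable. For some large groups no measurability assumption is needed. Kechris and Rosendal \cite{KR} proved this for groups with ample generics, and Rosendal and Solecki \cite{RS} isolated the following more general sufficient condition.

\begin{defi}
A subset of a group is \emph{countably syndetic} if countably many of its left translates cover the group. A topological group is \emph{Steinhaus with exponent $k$} if $W^k$ is a neighbourhood of the identity whenever $W$ is symmetric and countably syndetic.
\end{defi}

The main theorem of \cite{RS} says that $\Ho(2^\N)$, $\Ho(2^\N)^\N$, ${\rm Aut}(\mathbb Q,<)$, $\Ho_+(\R)$ and $\Ho_+(S^1)$ are Steinhaus. It was extended to compact surfaces by Rosendal \cite{R} and to all compact finite-dimensional manifolds by Mann \cite{M1}; see \cite{RSu} for a shorter proof and a survey. Later work treats certain non-compact manifolds \cite{M2,V,BDR} and the stable Stone spaces \cite{BDR}.

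Mann's proof covers a manifold by $m$ families of disjoint small balls and yields the exponent $12m$. Since $m$ exceeds the dimension, this method does not reach the Hilbert cube $Q=[0,1]^\N$. Automatic continuity of $\Ho(Q)$ appears as an unproved hypothesis in \cite[Theorem 6.5]{EJ} and, to our knowledge, has remained open. We prove it here, together with its analogue for the universal $n$-dimensional Menger compactum $\mu^n$. Put $\mu^\infty=Q$. A \emph{$\mu^n$-manifold} is a separable metric space locally homeomorphic to $\mu^n$. Our main result is as follows.

\begin{thm}\label{main}
\begin{enumerate}
\item[(1)] If $X$ is a compact $\mu^n$-manifold, $1\leq n\leq\infty$, then $\Ho(X)$ is Steinhaus with exponent $72$.
\item[(2)] Let $(X_i)$ be a countable family of spaces, each of which is as in (1) or is a closed PL manifold of positive dimension. If $W\subseteq\prod_i\Ho(X_i)$ is symmetric and countably syndetic, then $W^{156}$ contains a product $\prod_iV_i$ of neighbourhoods of the identity.
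\item[(3)] For any sequence $(n_i)$ with $1\leq n_i\leq\infty$, the group $\prod_i\Ho(\mu^{n_i})$ is Steinhaus with exponent $264$ in the product topology.
\end{enumerate}
\end{thm}

Since $\mu^0=2^\N$, parts (1) and (3) carry the two Cantor set theorems of \cite{RS} to every dimension, finite or infinite. For a single closed PL (for instance, smooth) manifold the Steinhaus property is Mann's, and what (2) adds is an absolute exponent. By \cite[Proposition 2]{RS}, homomorphisms from Steinhaus groups into separable groups are continuous.

\begin{cor}\label{ac}
Every homomorphism from one of the groups in (1) or (3) into a separable group is continuous. In particular, this holds for $\Ho(Q)$, for $\Ho(Q)^\N$ and for the homeomorphism group of the Menger curve.
\end{cor}

The proof replaces families of small balls by sets that can be moved off themselves many times by homeomorphisms close to the identity. Such sets may be large and connected, and two or three of them cover the space in any dimension. Having support in such a set does not make a homeomorphism small, so every factorisation must be controlled. The main step is Proposition \ref{comm}, which writes a small homeomorphism as a product of boundedly many commutators of small homeomorphisms.

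We rely on several earlier ideas. The diagonal argument is that of \cite{RS}, and its twofold use with commutators comes from \cite{R,M1}. Writing a locally supported homeomorphism as a commutator goes back to Anderson \cite{A}. Merging many commutators into two by displacement is due to Burago, Ivanov and Polterovich \cite{BIP}, and the displacement of skeleta below the middle dimension is used in \cite{BIP} and by Tsuboi \cite{T}.

\section{Applications}

\subsection{Connections with monoids}

Let $C(Q)$ be the monoid of continuous maps $Q\to Q$ with the uniform topology. Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne and P\'eresse \cite[Theorem 6.5]{EJ} showed that if all homomorphisms from $\Ho(Q)$ into the members of a class of topological semigroups are continuous, then the same is true of $C(Q)$. We can now settle the case that they left open.

\begin{cor}
Every homomorphism from $C(Q)$ into a second countable topological semigroup is continuous.
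\end{cor}

\begin{proof}
It suffices to consider a homomorphism defined on $\Ho(Q)$. Its image is a second countable group with continuous multiplication. The open sets of the image and their inverses generate a finer second countable group topology, to which Corollary \ref{ac} applies.
\end{proof}

\subsection{Connections with products}

Rosendal and Solecki \cite[Section 3]{RS} suggested that, in a product of Steinhaus groups with a common exponent $k$, the $k$-th power of a symmetric countably syndetic set should contain a product of open sets. Theorem \ref{main}(2) confirms this, with $k=156$, for the groups considered there. We do not decide the general case. The conclusion of (2) cannot always be strengthened to that of (3). Indeed, taking the limit of the orientation signs along a non-principal ultrafilter gives a discontinuous homomorphism $\Ho(S^1)^\N\to\mathbb Z/2$.

\section{$\Ho(X)$ and $\prod_i\Ho(X_i)$}

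Let $(X,d)$ be a compact metric space and $G=\Ho(X)$. Put $\|g\|=\sup_xd(gx,x)$, so that $\|g\inv\|=\|g\|$ and $\|gh\|\leq\|g\|+\|h\|$. The word \emph{small} refers to this norm. For $A\subseteq X$, let $G(A)$ be the closed subgroup of those $g$ that fix every point outside $A$, and let $N_\rho(A)$ be the closed $\rho$-neighbourhood of $A$. We write $[a,b]=aba\inv b\inv$. If the sets $A_k$ are pairwise disjoint, $g_k\in G(A_k)$ and $\|g_k\|\to0$, then $\prod_kg_k$ converges in $G$.

\begin{defi}
An element $s\in G$ \emph{shrinks} an open set $E$ if the sets $s^k[E]$, $k\geq0$, are pairwise disjoint and their diameters tend to $0$. An open set $U$ is \emph{$\eps$-displaceable} if
\begin{enumerate}
\item[(i)] there are $g_0,g_1,\ldots\in G$ of norm $<\eps$ with the sets $g_k[U]$ pairwise disjoint, and
\item[(ii)] for every $m$ there is $t\in G$ such that $\|t^k\|<\eps$ for $0\leq k\leq m$ and $U,t[U],\ldots,t^m[U]$ are pairwise disjoint.
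\end{enumerate}
\end{defi}

If $s\in G(S)$ shrinks $E$, then $E\subseteq S$, and each $f\in G(E)$ satisfies Anderson's identity
\begin{equation}\label{anderson}
f=[a,s],\qquad\text{where } a=\prod_{k\geq0}s^kfs^{-k}\in G(S).
\end{equation}
We consider three conditions on $X$.
\begin{enumerate}
\item[(F)] Let $A,B,D$ be closed, $A\cap B=\emptyset$, and let $O\supseteq D$ be open. Then every sufficiently small $f\in G$ that is the identity on $O$ agrees on $A$ with some $g\in G$ that is the identity on $B\cup D$.
\item[(S)] For every $x\in X$ and every neighbourhood $S$ of $x$, some element of $G(S)$ shrinks an open neighbourhood of $x$.
\item[(D$_r$)] For every $\eps>0$, the space $X$ is the union of $r$ open $\eps$-displaceable sets.
\end{enumerate}

\begin{thm}\label{criterion}
Let $(X_i)$ be a countable family of compact metric spaces satisfying {\rm(F)}, {\rm(S)} and {\rm(D$_r$)}. If $W\subseteq\prod_i\Ho(X_i)$ is symmetric and countably syndetic, then $W^{r(16r+4)}$ contains a product of neighbourhoods of the identity. In particular, each $\Ho(X_i)$ is Steinhaus with exponent $r(16r+4)$.
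\end{thm}

We first work with a single space. Condition (F) puts no bound on $\|g\|$, but Baire category provides one.

\begin{lemma}\label{frag}
Assume {\rm(F)} and let $\eps>0$.
\begin{enumerate}
\item[(a)] In {\rm(F)} one can take $\|g\|<\eps$ for all sufficiently small $f$.
\item[(b)] If open sets $U_1,\ldots,U_m$ cover a closed set $K$, then every sufficiently small $f\in G(K)$ is a product $f_1\cdots f_m$ with $f_j\in G(U_j)$ and $\|f_j\|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $A'=N_\eps(A)$ misses $B$. Put $H=G(X\setminus O)$, $L=G(X\setminus(B\cup D))$ and $V=\{v\in L:\|v\|<\eps/2\}$. For $l$ in a countable dense subset of $L$, let $T_l$ be the analytic set of those $f\in H$ that agree on $A'$ with an element of $lV$. By (F) for $A'$, these sets cover a neighbourhood of $1$ in $H$. So some $T_l$ is non-meagre in $H$, and $T_l\inv T_l$ is a neighbourhood of $1$ in $H$ by Pettis' lemma \cite[Theorem 9.9]{K}.

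Let $f=f_1\inv f_2$, where $f_j$ agrees with $lv_j$ on $A'$ and $v_j\in V$. Put $g=v_1\inv v_2\in L$, so that $\|g\|<\eps$. For $x\in A$ we have $gx\in A'$, and hence $f_1gx=lv_1gx=lv_2x=f_2x$. Thus $gx=fx$.

(b) Put $U_0=X\setminus K$. Choose a closed cover $F_0,\ldots,F_m$ of $X$ and $\rho>0$ with $N_{m\rho}(F_j)\subseteq U_j$ for all $j$. We choose the $f_j$ in turn so that $f_j\inv\cdots f_1\inv f$ is the identity on
$$
C_j=N_{(m-j)\rho}(F_0\cup\ldots\cup F_j).
$$
This holds for $j=0$. To obtain $f_j$, apply (a) to $f_{j-1}\inv\cdots f_1\inv f$ with
$$
A=N_{(m-j)\rho}(F_j),\quad B=X\setminus U_j,\quad D=N_{(m-j)\rho}(F_0\cup\ldots\cup F_{j-1}),
$$
and $O={\rm Int}\,C_{j-1}$. These sets do not depend on $f$. So if $f$ is small enough, all $m$ steps can be carried out with $\|f_j\|<\eps$. Finally, $C_m=X$.
\end{proof}

\begin{prop}\label{comm}
Assume {\rm(F)}, {\rm(S)} and {\rm(D$_r$)}. Let $K\subseteq A\subseteq X$ with $K$ closed and $A$ open, and let $\eta>0$. Then every sufficiently small $f\in G(K)$ is a product of $2r$ commutators $[a,b]$ with $a,b\in G(A)$ and $\|a\|,\|b\|<\eta$.
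\end{prop}

\begin{proof}
Choose $\rho>0$ with $N_{2\rho}(K)\subseteq A$. By Lemma \ref{frag}(a), there is $0<\eps<\min(\rho,\eta/3)$ such that every $t\in G$ of norm $<\eps$ agrees on $N_{2\rho}(K)$ with some $t'\in G(A)$ of norm $<\eta$. Cover $X$ by $\eps$-displaceable sets $U_1,\ldots,U_r$ and put $Y_j=U_j\cap N_\rho(K)$.

By (S), we can cover $K$ by finitely many open sets, each of which is shrunk by a homeomorphism supported in a subset of some $Y_j$ of diameter $<\eps$. List these open sets in order of increasing $j$ and apply Lemma \ref{frag}(b) and \eqref{anderson}. We find that every sufficiently small $f\in G(K)$ equals $\phi_1\cdots\phi_r$, where each $\phi_j$ has the form
$$
\phi_j=f_1\cdots f_m,\qquad \sum_l\|f_l\|<\eps,\qquad f_l=[a_l,s_l],
$$
with $a_l,s_l\in G(Y_j)$ of norm $<\eps$. It remains to write $\phi_j$ as a product of two commutators of the required kind. We may assume $m\geq1$.

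Take $t$ as in (ii) for $U_j$ and $m$, and let $t'$ be as above. For $g\in G(Y_j)$ and $0\leq k\leq m$, put $g^{(k)}=t^kgt^{-k}$. This element has norm at most $\|g\|+2\eps$ and is supported in $t^k[Y_j]$. The sets $t^k[Y_j]$ are pairwise disjoint and lie in $N_{2\rho}(K)$. In particular, $t'g^{(k)}(t')\inv=g^{(k+1)}$ for $k<m$. Let $c_k=f_{k+1}\cdots f_m$, with $c_m=1$, and define
$$
a=\prod_{k=1}^ma_k^{(k)},\qquad b=\prod_{k=1}^ms_k^{(k)},\qquad c=\prod_{k=0}^{m-1}c_k^{(k)}.
$$
The factors of each product have disjoint supports, so $a,b,c$ belong to $G(A)$ and have norm $<3\eps<\eta$. Computing on each $t^k[Y_j]$ separately, we get
$$
[a,b]=\prod_{k=1}^mf_k^{(k)},\qquad
[c,t']=c_0\prod_{k=1}^m(c_kc_{k-1}\inv)^{(k)}=\phi_j\prod_{k=1}^m(f_k\inv)^{(k)}.
$$
Therefore $\phi_j=[c,t'][a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Index the family by a subset of $\N$ and rescale the metrics so that ${\rm diam}\,X_i\leq2^{-i}$. In this proof $G=\prod_i\Ho(X_i)$, acting on the disjoint union $X=\bigsqcup_iX_i$, and $\|g\|=\sup_i\|g_i\|$. We keep the notation $G(A)$. Write $G=\bigcup_pk_pW$.

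\begin{claim}\label{diag}
If $B_0,B_1,\ldots\subseteq X$ are pairwise disjoint with union $B$, then there are $p$ and $\eta>0$ such that every $a\in G(B_p)$ of norm $<\eta$ agrees on $B_p$ with an element of $W^2\cap G(B)$.
\end{claim}

\noindent Proof of Claim \ref{diag}. Suppose that for each $p$ some $a_p\in G(B_p)$ of norm $<2^{-p}$ agrees on $B_p$ with no element of $k_pW\cap G(B)$. Then $\prod_pa_p\in G(B)$ lies in no $k_pW$, which is impossible. So for some $p$, each $a\in G(B_p)$ of norm $<2^{-p}$ agrees on $B_p$ with some $u_a\in k_pW\cap G(B)$. The element $u_1\inv u_a$ is as required.

\begin{claim}\label{key}
There are numbers $\eps_i>0$ with the following property. Let $K=\bigsqcup_iK_i$, where $K_i$ is a compact subset of an $\eps_i$-displaceable set $U_i\subseteq X_i$. Then there are $h\in W^2$, an open set $A\supseteq h[K]$ and $\eta>0$ such that $[a,b]\in W^8$ for all $a,b\in G(A)$ of norm $<\eta$.
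\end{claim}

\noindent Proof of Claim \ref{key}. Give $G$ the box topology, whose basic open sets are arbitrary products of open sets. This is a group topology. It is Baire, by the usual nested balls argument performed in all coordinates at once. Hence $W$ is somewhere dense, and $W^2$ is dense in a box $V=\{g:\|g_i\|<\eps_i\text{ for all }i\}$. This defines the $\eps_i$.

Put $U=\bigsqcup_iU_i$. By (i), there are $g_{p,q}\in V$, for $p,q\in\N$, such that the sets $A_{p,q}=g_{p,q}[U]$ are pairwise disjoint. Apply Claim \ref{diag} to the sets $A_p=\bigcup_qA_{p,q}$ to select $p$, and then to the sets $A_{p,q}$ with this $p$ to select $q$. Let $A=A_{p,q}$, and let $\eta$ be the smaller of the two constants obtained.

Let $a,b\in G(A)$ have norm $<\eta$. Choose $u\in W^2$ agreeing with $a$ on $A_p$, and $v\in W^2\cap G(A_p)$ agreeing with $b$ on $A$. Then $uvu\inv=ava\inv$ and $va\inv v\inv=ba\inv b\inv$, so
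$$
[a,b]=[a,v]=[u,v]\in W^8.
$$
Finally, $\{h\in V:h[K]\subseteq A\}$ is open in the box topology and contains $g_{p,q}$, so it meets $W^2$. This proves the claim.

\medskip

Let $K,h,A,\eta$ be as in Claim \ref{key}. Apply Proposition \ref{comm} in each coordinate to $h_i[K_i]\subseteq A\cap X_i$ and $\eta/2$. Since conjugation by $h_i$ is continuous, there is a box $V_K$ around $1$ such that $hfh\inv\in(W^8)^{2r}$ for all $f\in V_K\cap G(K)$. Thus
$$
V_K\cap G(K)\subseteq W^{16r+4}.
$$
By (D$_r$), there are $r$ such sets $K^1,\ldots,K^r$ whose interiors cover $X$. Lemma \ref{frag}(b), applied in each coordinate, shows that the product of the $r$ sets $V_{K^j}\cap G(K^j)$ contains a box around $1$.
\end{proof}

\section{$\Ho(Q)$ and $\Ho(M)$}

\begin{thm}\label{QM}
Compact $Q$-manifolds satisfy {\rm(F)}, {\rm(S)} and {\rm(D$_2$)}. Closed PL manifolds of positive dimension satisfy {\rm(F)}, {\rm(S)} and {\rm(D$_3$)}.
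\end{thm}

We begin with three lemmas, which will also serve in the next section. Again $G=\Ho(X)$ for a compact metric space $X$.

\begin{lemma}\label{ext}
Condition {\rm(F)} follows from the statement
\begin{enumerate}
\item[\rm(E)] If $E\subseteq\Omega\subseteq X$ with $E$ closed and $\Omega$ open, then there is $\delta>0$ with the following property. Whenever an open embedding $\phi:\Omega\to X$ moves points by less than $\delta$ and its image contains $X\setminus N_\delta(X\setminus\Omega)$, the map $\phi|E$ extends to an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $A,B,D,O$, choose open sets $O_A\supseteq A$ and $O_B\supseteq B$ with disjoint closures. Put $E=A\cup B\cup D$ and $\Omega=O\cup O_A\cup O_B$. Let $f$ be the identity on $O$, with $\|f\|$ less than $\delta$ and than the distance between $O_A$ and $O_B$. Define $\phi$ to be $f$ on $O\cup O_A$ and the identity on $O\cup O_B$. This is an open embedding. If $x\notin N_\delta(X\setminus\Omega)$, then either $x\in O\cup O_B$, or $x\in O_A$ and $f\inv x\in\Omega\setminus O_B$. In both cases $x\in\phi[\Omega]$. Any extension of $\phi|E$ is as required in (F).
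\end{proof}

\begin{lemma}\label{homog}
Let $M$ be a homogeneous compact metric space. Suppose that for every $\delta>0$ some homeomorphism of $M$, supported in a set of diameter $<\delta$, shrinks a non-empty open set. Then every compact metric space locally homeomorphic to $M$ satisfies {\rm(S)}.
\end{lemma}

\begin{proof}
Take such homeomorphisms $s_k$ for $\delta=1/k$, with $s_k$ shrinking a neighbourhood of $y_k$. We may assume that $y_k\to y$. By Effros' theorem \cite{E}, the evaluation $g\mapsto gy$ is open, so there are $g_k\to1$ with $g_ky_k=y$. The conjugates $g_ks_kg_k\inv$ witness (S) at $y$. By homogeneity, (S) holds at every point of $M$, and it is a local condition.
\end{proof}

Call a closed set $Z\subseteq X$ \emph{thin} if there is a subgroup $\Gamma\leq G$ such that, for every $g\in\Gamma$ and every open $O\supseteq g[Z]$, there are arbitrarily small $s\in\Gamma\cap G(O)$ with $sg[Z]\cap Z=\emptyset$.

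\begin{lemma}\label{thin}
Let $Z$ be thin and $U$ open. If $U$ can be mapped into each neighbourhood of $Z$ by an element of $G$ of norm $<\eps$, then $U$ is $3\eps$-displaceable.
\end{lemma}

\begin{proof}
Choose inductively $s_k\in\Gamma$ of norm $<\eps$ and closed neighbourhoods $O_k$ of $Z$ such that $s_k[O_k]$ misses $Z$ and all $s_l[O_l]$ with $l<k$. This is possible because the earlier sets are at positive distance from $Z$. If $h_k[U]\subseteq O_k$ and $\|h_k\|<\eps$, then the elements $s_kh_k$ witness (i).

We next show by induction on $m$ that there are arbitrarily small $t\in\Gamma$ with $t^k[Z]\cap Z=\emptyset$ for $1\leq k\leq m$. For $m=0$ take $t=1$. If $t$ works for $m-1$, then $t^m[Z]$ lies in $O=X\setminus\bigcup_{1\leq k<m}t^k[Z]$. Take a small $s\in\Gamma\cap G(O)$ with $st^m[Z]\cap Z=\emptyset$. On $Z$ we have $(st)^k=t^k$ for $k<m$ and $(st)^m=st^m$, so $st$ works for $m$.

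Now take such a $t$ with $m\|t\|<\eps$, and a neighbourhood $O$ of $Z$ with $O,\ldots,t^m[O]$ pairwise disjoint. If $h[U]\subseteq O$ and $\|h\|<\eps$, then $h\inv th$ witnesses (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{QM}]
For (F) we use the deformation theorem, due to Edwards and Kirby \cite[Theorem 5.1]{EK} in finite dimensions and to Fathi and Visetti \cite{FV} for $Q$-manifolds. If $E$ is a compact subset of an open set $\Omega\subseteq X$, it deforms every open embedding $\phi:\Omega\to X$ sufficiently close to the inclusion, through open embeddings, to an open embedding $\phi_1$ that is the identity on $E$ and equals $\phi$ off a compact set $L\subseteq\Omega$.

The two embeddings have the same image. Indeed, if $L'\subseteq\Omega$ is a compact neighbourhood of $L$, then
$$
\phi_1[\Omega]\setminus\phi[\Omega]=\phi_1[L]\setminus\phi[\Omega]=\phi_1[{\rm Int}\,L']\setminus\phi[L']
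$$
is clopen. It is empty because the images of homotopic maps meet the same components, and the other inclusion is symmetric. So $\phi\phi_1\inv$, extended by the identity, is an element of $G$ that extends $\phi|E$. This proves (E), and hence (F).

For (S) we apply Lemma \ref{homog} to $M=Q$ or $M=S^n$. The Hilbert cube is homogeneous and homeomorphic to its own cone \cite{Ch}. So in both cases some point has an open neighbourhood that is an open cone over a compact space. A radial homeomorphism that is supported near the vertex, and halves all sufficiently small radii, shrinks a thin open shell.

Let $X$ be a compact $Q$-manifold and $\eps>0$. By the stability theorem of Anderson and Schori, $X\cong X\times Q$; see \cite{Ch}. Splitting off two coordinates of $Q$ of large index, we can write $X=Y\times\Delta$, where $\Delta$ is a closed disc and the sets $\{y\}\times\Delta$ have diameter $<\eps/2$. Identify $\Delta$ with $\{z\in\mathbb C:{\rm Im}\,z\geq0\}\cup\{\infty\}$. The images of $U_1=Y\times\{|z|<2\}$ under the powers of $t(y,z)=(y,z+4)$ are pairwise disjoint, and all these powers have norm $<\eps$. So $U_1$ is $\eps$-displaceable. Conjugating by $z\mapsto-1/z$ gives the same for $U_2=Y\times\{1/2<|z|\leq\infty\}$. This proves (D$_2$).

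Finally, let $X$ be a closed PL $n$-manifold. Take a PL triangulation of mesh $<\eps$ and pass to its barycentric subdivision, labelling each barycentre by the dimension of its simplex. Divide $\{0,\ldots,n\}$ into three possibly empty classes with at most $\lceil n/2\rceil$ elements each. Let $\lambda_j(x)$ be the sum of the barycentric coordinates of $x$ at the vertices with label in the $j$-th class. The three sets $U_j=\{\lambda_j>1/4\}$ cover $X$.

The subcomplex $Z_j=\{\lambda_j=1\}$ has dimension $<n/2$. By general position \cite[Theorem 5.3]{RoS}, a compact subpolyhedron can be moved off another by an arbitrarily small PL homeomorphism supported near it, provided that their dimensions add up to less than $n$. So $Z_j$ is thin, with $\Gamma$ the group of PL homeomorphisms. Multiply the barycentric coordinates in the $j$-th class by a constant $w>0$ and renormalise. The resulting homeomorphism preserves every simplex, so it has norm $<\eps$. For large $w$ it maps $U_j$ into any given neighbourhood of $Z_j$. Lemma \ref{thin} now gives (D$_3$).
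\end{proof}

Theorems \ref{criterion} and \ref{QM} already show that the homeomorphism group of a compact $Q$-manifold is Steinhaus with exponent $72$.

\section{$\Ho(\mu^n)$ and $\prod_i\Ho(\mu^{n_i})$}

\begin{thm}\label{menger}
For $1\leq n<\infty$, compact $\mu^n$-manifolds satisfy {\rm(F)}, {\rm(S)} and {\rm(D$_2$)}.
\end{thm}

We first state the results from Menger manifold theory that we use. Let $X$ be a compact $\mu^n$-manifold and $I=[0,1]$. A closed set $Z\subseteq X$ is a \emph{$Z$-set} if the maps $I^n\to X\setminus Z$ are dense among the maps $I^n\to X$. This property is local. A \emph{$Z$-embedding} is an embedding onto a $Z$-set, and a \emph{near-homeomorphism} is a uniform limit of homeomorphisms. The following hold for $1\leq n\leq\infty$; see Bestvina \cite{B} for finite $n$ and \cite{Ch} for $n=\infty$.
\begin{enumerate}
\item[(M1)] Every map from a compactum of dimension $\leq n$ into $X$ can be approximated by $Z$-embeddings that miss a given $Z$-set.
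\item[(M2)] For every $\eps>0$ there is $\delta>0$ such that every homeomorphism between $Z$-sets of $X$ that moves points by less than $\delta$ extends to a homeomorphism of $X$ of norm $<\eps$. Every homeomorphism between $Z$-sets of $\mu^n$ extends to $\mu^n$; in particular, $\mu^n$ is homogeneous.
\end{enumerate}
Now let $n$ be finite, so that $X$ is $n$-dimensional and locally $(n-1)$-connected ($LC^{n-1}$). Two maps $\alpha,\beta$ are \emph{$(n-1)$-homotopic} if $\alpha\sigma$ and $\beta\sigma$ are homotopic for every map $\sigma$ from a compactum of dimension $<n$ into their domain. Below, (M3) and (M4) are due to Bestvina \cite{B}, and (M5) and (M6) come from Dranishnikov's resolution and triangulation theorems \cite{D}. See \cite[Chapter 4]{C} for an account of both. Statement (M7) is a standard property of $LC^{n-1}$ compacta; see \cite[Proposition 2.1]{ACR}.
\begin{enumerate}
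\item[(M3)] A surjection between compact $\mu^n$-manifolds whose fibres have property $UV^{n-1}$ is a near-homeomorphism. This applies if all fibres are homeomorphic to $\mu^n$.
\item[(M4)] An $(n-1)$-homotopy equivalence between compact $\mu^n$-manifolds is $(n-1)$-homotopic to a homeomorphism. Two $(n-1)$-homotopic $Z$-embeddings of a compactum into $X$ differ by a homeomorphism of $X$.
\item[(M5)] There is a map $R:\mu^n\to Q$ such that $R\inv[Y]$ is a $\mu^n$-manifold for every non-empty $LC^{n-1}$ compactum $Y\subseteq Q$, and $R\inv[Y]\cong\mu^n$ if $Y$ is also $(n-1)$-connected.
\item[(M6)] Every $\mu^n$-manifold has a proper map onto a locally finite polyhedron under which the preimages of non-empty compact subpolyhedra are $\mu^n$-manifolds.
\item[(M7)] For every $\eps>0$ there is $\delta>0$ with the following property. If $Y$ is a compactum of dimension $\leq n$ and $\alpha:Y\to X$ is continuous, then every map from a closed subset of $Y$ into $X$ that is $\delta$-close to $\alpha$ extends to a map on $Y$ that is $\eps$-close to $\alpha$.
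\end{enumerate}

We obtain $Z$-sets from a countability argument.

\begin{lemma}\label{generic}
Let $Y$ be a separable metric space and $\pi:Y\to\R$ continuous. For all but countably many $a$, every map $I^n\to\{\pi\geq a\}$ is a limit of maps into $\{\pi>a\}$, and every map $I^n\to\{\pi\leq a\}$ is a limit of maps into $\{\pi<a\}$.
\end{lemma}

\begin{proof}
Fix a countable base of $C(I^n,Y)$. If the first assertion fails for $a$, then $a$ is the maximum of the function $\sigma\mapsto\min\pi\sigma$ on some basic open set. The second assertion is symmetric.
\end{proof}

\begin{lemma}\label{mengerF}
For $1\leq n<\infty$, every compact $\mu^n$-manifold $X$ satisfies {\rm(E)}, and hence {\rm(F)}.
\end{lemma}

\begin{proof}
We may assume that $\emptyset\neq E\subseteq\Omega\neq X$. Compose the map given by (M6) for $X\setminus E$ with a proper PL function into $[0,\infty)$, and let $C$ be a large sublevel set, at a level allowed by Lemma \ref{generic}. Then $C\subseteq X\setminus E$ is a compact $\mu^n$-manifold whose interior contains $X\setminus\Omega$, and its frontier $\Fr C$ is a $Z$-set in $C$. Put $N=X\setminus C$ and $u(x)=d(x,N)$. Since $\overline N\subseteq\Omega$, we can fix $\rho>0$ with $\{u\leq2\rho\}\subseteq\Omega$. Choose $0<\gamma<\rho/2$ such that $2\gamma$ is a constant given by (M7) for $\rho/2$.

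Let $\phi$ be as in (E), with $\delta<\gamma$ sufficiently small. Then $\phi$ and $\phi\inv$ are both defined on $\{u\leq2\rho\}$. By (M7), their restrictions to this set extend to maps $\psi,\psi':X\to X$ that are $\gamma$-close to the identity.

The compact set $C'=X\setminus\phi[N]$ is covered by its relatively open subsets $\phi[C\cap\Omega]$ and $X\setminus\phi[\overline N]$. So it is a $\mu^n$-manifold in which $\phi[\Fr C]$ is a $Z$-set. Note that $\{u>\rho/2\}\subseteq C\cap C'$. Considering the cases $u\leq2\rho$ and $u>2\rho$ separately, we see that $\psi[C]\subseteq C'$ and $\psi'[C']\subseteq C$. Moreover, $\psi'\psi$ and $\psi\psi'$ are $2\gamma$-close to the identity and fix $\{u\leq\rho\}$ pointwise.

Let $\sigma:Y\to C'$ be a map from a compactum of dimension $<n$. By (M7) for $Y\times I$, there is a homotopy in $X$ from $\sigma$ to $\psi\psi'\sigma$ that is stationary where $u\sigma\leq\rho$ and stays $\rho/2$-close to $\sigma$. Its other tracks lie in $\{u>\rho/2\}$, so it takes place in $C'$. The same argument applies to $C$ and $\psi'\psi$. Thus $\psi:C\to C'$ is an $(n-1)$-homotopy equivalence that extends the $Z$-embedding $\phi|\Fr C$. By the two parts of (M4), $\phi|\Fr C$ extends to a homeomorphism $C\to C'$. Gluing it to $\phi|\overline N$ gives a homeomorphism of $X$ that extends $\phi|E$.
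\end{proof}

The next lemma substitutes for a decomposition $X\cong X\times I$. From here on we allow $n=\infty$. Given $\pi:X\to I$, write $P[a,b]=\pi\inv[a,b]$ and $P[a]=\pi\inv(a)$, and similarly for open and half-open intervals.

\begin{lemma}\label{levels}
Let $X$ be a compact $\mu^n$-manifold, $1\leq n\leq\infty$, and let $\eps>0$. There are maps $\pi:X\to I$ and $q:X\to X$ with $d(q,\id)<\eps$, and a dense set of \emph{levels} in $I$, containing $0$ and $1$, with the following properties.
\begin{enumerate}
\item[(a)] For levels $a\leq b$, the map $q:P[a,b]\to X$ is a near-homeomorphism. If $a<b$, then $P[a]$ and $P[b]$ are $Z$-sets in $P[a,b]$.
\item[(b)] For levels $a,a'\in(0,1)$ and $f\in G$, there is $\hat f\in G$ with $d(q\hat f,fq)<\eps$ that maps $P[0,a]$ onto $P[0,a']$ and $P[a,1]$ onto $P[a',1]$.
\item[(c)] For each level $a\in(0,1)$, the sets $P[0,a)$ and $P(a,1]$ are $9\eps$-displaceable.
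\item[(d)] If $X=\mu^n$ and $0<a<b<1$ are levels, then $P[0,a]$ can be mapped into any non-empty open $O\subseteq P[0,b)$ by an element of $G(P[0,b))$. The symmetric statement holds at the other end of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to find maps $\pi:X'\to I$ and $q:X'\to X$ satisfying (a) on some compactum $X'$. We can then identify $X'$ with $X$ by a homeomorphism $\eps$-close to $q$. If $n=\infty$, take $X'=X\times I$ with its two projections; the projection $X\times I\to X$ is a near-homeomorphism by the stability theorem \cite{Ch}.

If $n<\infty$, embed $X\times I$ in $Q$, put $X'=R\inv[X\times I]$, and write $R|X'=(q,\pi)$. By (M5), each $P[a,b]$ is a $\mu^n$-manifold, and the fibres of $q$ on it are copies of $\mu^n$. So (M3) applies. By Lemma \ref{generic}, the assertion about $Z$-sets holds for $a,b$ outside a countable set. Restrict to an interval with endpoints outside this set and rescale it.

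(b) Let $J$ be one of $P[0,a]$, $P[a]$, $P[a,1]$, and let $J'$ be the corresponding set for $a'$. Choose homeomorphisms $\theta_J:J\to X$ and $\theta_{J'}:J'\to X$ close to $q$, and put $f_J=\theta_{J'}\inv f\theta_J$. Then $qf_J$ is as close to $fq|J$ as we wish. For $J\neq P[a]$, the maps $\theta_{J'}f_J|P[a]$ and $\theta_{J'}f_{P[a]}$ are $Z$-embeddings into $X$, both close to $fq|P[a]$. By (M2), a small $w\in G$ carries the first to the second. Replace $f_J$ by $\theta_{J'}\inv w\theta_{J'}f_J$. The two resulting maps agree on $P[a]$, and their union is the required $\hat f$ if the approximations were close enough.

(c) Every $Z$-set $Z$ is thin, with $\Gamma=G$. Indeed, (M1) and (M2) move $g[Z]$ off $Z$ by arbitrarily small homeomorphisms, and Lemma \ref{frag}(a) confines their support to a given neighbourhood of $g[Z]$. By (b) with $f=1$ and $a'$ near $0$, elements of norm $<3\eps$ map $P[0,a]$ into any neighbourhood of the $Z$-set $P[0]$. Apply Lemma \ref{thin}. The other end is symmetric.

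(d) All the sets in (a) are now copies of $\mu^n$. By (M1), there is a $Z$-embedding $P[0]\to P[0,b]$ with image in $O$. By (M2), it extends to a homeomorphism of $P[0,b]$ that fixes $P[b]$ pointwise, and so to some $g_1\in G(P[0,b))$. Choose a level $a'\in(0,a)$ with $g_1[P[0,a']]\subseteq O$. Take any homeomorphism $P[a]\to P[a']$. By (M2), it extends to homeomorphisms $P[0,a]\to P[0,a']$ and $P[a,b]\to P[a',b]$, the latter fixing $P[b]$ pointwise. These define $g_2\in G(P[0,b))$, and $g_1g_2$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{menger}]
Lemma \ref{mengerF} gives (F). Lemma \ref{levels}(c) gives (D$_2$), since $P[0,b)$ and $P(a,1]$ cover $X$ when $a<b$. For (S) we verify the hypothesis of Lemma \ref{homog} for $\mu^n$.

Fix levels $0<a'<a<b<1$ in $\mu^n$ and put $B_0=P[0,a]$. By Lemma \ref{levels}(d), there is $t_0\in G(P[0,b))$ with $B_1=t_0[B_0]\subseteq P[0,a']$. Suppose that we have $t_k\in G(P[0,b))$ and $B_0\supseteq\ldots\supseteq B_{k+1}$ with $t_k[B_j]=B_{j+1}$ for $j\leq k$. The map $T=t_k^{k+1}$ sends $B_0$ onto $B_{k+1}$ and $B_1$ onto $t_k[B_{k+1}]$. By Lemma \ref{levels}(d), there is $v\in G(B_0)$ such that $B_{k+2}=Tv[B_1]\subseteq B_{k+1}$ has diameter $<2^{-k}$. Put $t_{k+1}=TvT\inv t_k$. Since $TvT\inv\in G(B_{k+1})$, we have $t_{k+1}[B_j]=B_{j+1}$ for $j\leq k+1$, and $t_{k+1}=t_k$ off $B_k$.

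For $l\geq k$, the map $t_l$ agrees with $t_k$ off $B_k$ and sends $B_k$ onto $B_{k+1}$. Hence both $(t_k)$ and $(t_k\inv)$ converge uniformly. The limit $t\in G(P[0,b))$ satisfies $t[B_k]=B_{k+1}$ for all $k$. It therefore shrinks the non-empty open set $P(a',a)\subseteq B_0\setminus B_1$. By Lemma \ref{levels}(d) once more, $t$ has conjugates supported in sets of arbitrarily small diameter.
\end{proof}

Since (D$_2$) implies (D$_3$), parts (1) and (2) of Theorem \ref{main} follow from Theorems \ref{criterion}, \ref{QM} and \ref{menger}. For part (3) we must also factor homeomorphisms that are not small.

\begin{lemma}\label{global}
Let $X=\mu^n$, $1\leq n\leq\infty$, and let $\eps>0$. There are compact sets $K^j\subseteq L^j$, for $j=1,2$, such that each $L^j$ lies in an $\eps$-displaceable set, every element of $G(K^j)$ is a commutator of two elements of $G(L^j)$, and $G=(G(K^1)G(K^2))^8$.
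\end{lemma}

\begin{proof}
Let $T$ be the set of homeomorphisms that fix some non-empty open set pointwise. We first show that $G=T^4$. By Lemma \ref{frag}(b), $T^2$ is a neighbourhood of $1$, so it suffices to see that $T^2$ is dense. Given $f\in G$, apply Lemma \ref{levels} with a very small constant and take $\hat f$ as in (b) with $a=a'$. Then $\hat f$ is as close to $f$ as we wish. Choose a level $b\in(a,1)$. By (M2) in $P[a,b]$, some $g\in G$ agrees with $\hat f$ on $P[0,a]$ and is the identity on $P[b,1]$. Hence $\hat f=g\cdot g\inv\hat f\in T^2$.

Now apply Lemma \ref{levels} with $\eps/9$, fix levels $0<a'<a<b<b'<1$, and put
$$
K^1=P[0,b],\quad L^1=P[0,b'],\quad K^2=P[a,1],\quad L^2=P[a',1].
$$
By (c), each $L^j$ lies in an $\eps$-displaceable set. By (S), some element of $G(P[0,b'))$ shrinks a non-empty open set, and by (d) an element of $G(L^1)$ maps $K^1$ into that set. So \eqref{anderson} shows that every element of $G(K^1)$ is a commutator in $G(L^1)$. The case $j=2$ is symmetric.

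Let $f\in T$ fix a non-empty open set $O$ pointwise. If $O$ meets $P[0,b)$, then by (d) some $g\in G(K^1)$ maps $P[0,a]$ into $O$, and $g\inv fg\in G(K^2)$. Otherwise $O$ meets $P(a,1]$, and the same holds with $K^1$ and $K^2$ exchanged. In either case $f\in(G(K^1)G(K^2))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $X_i=\mu^{n_i}$, and let $W\subseteq G=\prod_i\Ho(X_i)$ be symmetric and countably syndetic. We use the notation from the proof of Theorem \ref{criterion}. Take the numbers $\eps_i$ from Claim \ref{key}, apply Lemma \ref{global} to each $X_i$ and $\eps_i$, and put $K^j=\bigsqcup_iK^j_i$ and $L^j=\bigsqcup_iL^j_i$. Claim \ref{key}, applied to $L^j$, yields $h_j\in W^2$, $A_j$ and $\eta_j$. Choose $m$ with $2^{-m}<\min(\eta_1,\eta_2)$ and let
$$
H=\{g\in G:g_i=1\text{ for }i<m\}.
$$
This is a normal subgroup whose elements all have norm at most $2^{-m}$.

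Each $f\in H\cap G(K^j)$ equals $[a,b]$ for some $a,b\in H\cap G(L^j)$. The conjugates of $a$ and $b$ by $h_j$ lie in $H\cap G(A_j)$. Hence $h_jfh_j\inv\in W^8$ and $f\in W^{12}$. By Lemma \ref{global}, every element of $H$ is a product of $16$ such elements, so $H\subseteq W^{192}$. By Theorem \ref{criterion} with $r=2$, the set $W^{72}$ contains a product $\prod_iV_i$ of neighbourhoods of the identity. Therefore
$$
\prod_{i<m}V_i\times\prod_{i\geq m}\Ho(X_i)\subseteq W^{72}W^{192}=W^{264},
$$
and the left-hand side is a neighbourhood of the identity in the product topology.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACR} S. M. Ageev, M. Cencelj and D. Repov\v{s}, \emph{Preserving $Z$-sets by Dranishnikov's resolution}, Topology Appl. 156 (2009); arXiv:0803.4126.

\bibitem{A} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

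\bibitem{B} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. 71 (1988), no. 380.

\bibitem{BDR} M. Bestvina, G. Domat and K. Rafi, \emph{Classification of stable surfaces with respect to automatic continuity}, arXiv:2411.12927.

\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{Ch} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{C} A. Chigogidze, \emph{Inverse spectra}, North-Holland Mathematical Library 53, North-Holland, 1996.

\bibitem{D} A. N. Dranishnikov, \emph{Universal Menger compacta and universal mappings}, Math. USSR-Sb. 57 (1987), 131--149.

\bibitem{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

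\bibitem{E} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{EJ} L. Elliott, J. Jonu\v{s}as, Z. Mesyan, J. D. Mitchell, M. Morayne and Y. P\'eresse, \emph{Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones}, Trans. Amer. Math. Soc. 376 (2023); arXiv:1912.07029.

\bibitem{FV} A. Fathi and Y. M. Visetti, \emph{Deformation of open embeddings of $Q$-manifolds}, Trans. Amer. Math. Soc. 224 (1976), 427--435.

\bibitem{K} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007), 302--350.

\bibitem{M1} K. Mann, \emph{Automatic continuity for homeomorphism groups and applications}, with an appendix by F. Le Roux and K. Mann, Geom. Topol. 20 (2016), 3033--3056.

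\bibitem{M2} K. Mann, \emph{Automatic continuity for homeomorphism groups of noncompact manifolds}, arXiv:2003.01173.

\bibitem{R} C. Rosendal, \emph{Automatic continuity in homeomorphism groups of compact 2-manifolds}, Israel J. Math. 166 (2008), 349--367.

\bibitem{RS} C. Rosendal and S. Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. 162 (2007), 349--371.

\bibitem{RSu} C. Rosendal and L. C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\bibitem{RoS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{T} T. Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, Adv. Stud. Pure Math. 52 (2008), 505--524.

\bibitem{V} N. G. Vlamis, \emph{Homeomorphism groups of self-similar 2-manifolds}, arXiv:2306.08619.

\end{thebibliography}
\end{document}
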